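\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short disproof of the periodic tiling conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B45, 52C22, 52C23}

\begin{abstract}
Greenfeld and Tao showed that, for some finite abelian $2$-group $G_0$, there is a finite set that tiles $\Z^2\times G_0$ by translations but never periodically. We give a short, self-contained proof of this theorem and of its consequences for $\Z^d$ and $\R^d$. The $p$-adic Sudoku puzzles of earlier proofs are replaced by a puzzle on twelve binary sequences, whose aperiodicity follows by halving a period. The puzzle is encoded as a tiling problem by linear algebra over $\F_2$. As a by-product, $G_0$ can be taken to be elementary abelian.
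\end{abstract}

\maketitle

\section{Introduction}

Wang \cite{wang} asked whether a finite set of edge-colored squares that tiles the plane must also do so periodically, and Berger \cite{berger} showed that the answer is no. The same question for translates of a single tile stayed open for much longer, until Greenfeld and Tao \cite{GT} answered it in the negative as well. The purpose of this paper is to give a simple proof of their theorem.

\subsection{The periodic tiling conjecture}

Let $G$ be a finitely generated abelian group and $F\subset G$ a finite non-empty set. The \emph{tiling equation} $A\oplus F=G$, in the unknown $A\subset G$, says that each element of $G$ is uniquely of the form $a+f$ with $a\in A$ and $f\in F$. A set $A$ is \emph{periodic} if it is invariant under a subgroup of finite index. A tiling equation, or a finite system
\begin{equation}\label{system}
A\oplus F_m=G,\qquad m=1,\dots,M,
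\end{equation}
of such equations in one unknown $A$, is \emph{aperiodic} if it has a solution but no periodic solution. For a bounded measurable $\Sigma\subset\R^d$ of positive measure, the equation $\Lambda\oplus\Sigma=_{\mathrm{a.e.}}\R^d$ says that the translates of $\Sigma$ by $\Lambda$ partition $\R^d$ up to null sets. In that setting, periodic means a finite union of cosets of a full-rank lattice.

The periodic tiling conjecture \cite{stein,GS,LW} predicted that a single tiling equation is never aperiodic. It is true in $\Z$ \cite{newman}, in $\R$ \cite{LW} and in $\Z^2$ \cite{bhattacharya,GTstructure}.

\subsection{Results}

We prove the main theorem of \cite{GT} in the following form.

\begin{theorem}[An aperiodic tile]\label{main}
There are a finite abelian group $G_0$ and a finite non-empty set $F\subset\Z^2\times G_0$ for which the equation $A\oplus F=\Z^2\times G_0$ is aperiodic. One can take $G_0=(\Z/2\Z)^{106}$.
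\end{theorem}

The group constructed in \cite{GT} is a non-elementary $2$-group, and we do not know of an earlier example with $G_0$ elementary. We also recover both corollaries of \cite{GT}.

\begin{corollary}[Aperiodic tiles in $\Z^d$ and $\R^d$]\label{cor}
For each $d\geq36$ there is a finite non-empty $F\subset\Z^d$ such that the equations $A\oplus F=\Z^d$ and $\Lambda\oplus(F+[0,1]^d)=_{\mathrm{a.e.}}\R^d$ are both aperiodic.
\end{corollary}

The constants $106$ and $36$ have not been optimized.

\subsection{Previous works and constructions}

The earlier proofs, like ours, find an aperiodic ``Sudoku puzzle'', express it by a system \eqref{system}, and merge the system into one equation. This plan is due to Greenfeld and Tao.

\begin{itemize}
\item In \cite{GT} the puzzle has $q^2$ columns, for a large power of two $q$, and is modeled on the last non-zero digit in base $q$. A variant for large primes $p$ appears in \cite{GTundecidable}. Related $p$-adic constraints were used much earlier by Aanderaa and Lewis \cite{AL}.
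\item OpenAI \cite{openai} encoded the variant with a prime $p>200$ using a \emph{cyclic} group $G_0$, and so obtained Corollary \ref{cor} with $d=3$. Demaine and Langerman \cite{DL} adapted this encoding to prove undecidability in $\Z^3$. We do not recover these three-dimensional results.
\end{itemize}

In \cite{GT,GTundecidable,openai} the puzzle is analyzed through a structure theorem. One finds a good square by counting, fits an affine or nearly affine function to it, propagates this function across the board, normalizes, and shows that a rescaled solution is again non-degenerate. The encodings are also substantial. Those in \cite{GT} need a library of mutually compatible boolean functions with values in $\Z/2^M\Z$, and those in \cite{openai} need ``activation tests'' and ``seed channels''. None of these steps occurs below.

We do borrow several ideas. The merging argument of Section \ref{sec:stack} is that of \cite[Section 3]{GT}, with an explicit partition in place of a random one. The use of graphs and of linear functional equations comes from \cite{GTtwo} and \cite[Sections 4--5]{GT}. From \cite[Section 3]{openai} we take the idea of storing a symbol in the dependence of an output on an input, and of testing several such dependences around a cycle. Section \ref{sec:euclid} is a version of the rigid tile method of Golomb \cite{golomb}; compare \cite[Section 2]{GT}, \cite{MSS} and \cite{openai}.

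\subsection{Our argument and the organization of the paper}

Both results will be deduced from the following statement.

\begin{theorem}[An aperiodic system]\label{main-system}
There is an aperiodic system of at most $2^{18}$ tiling equations in $\Z^2\times(\Z/2\Z)^{34}$.
\end{theorem}

Section \ref{sec:euclid} deduces Corollary \ref{cor} and is not used elsewhere. Section \ref{sec:stack} deduces Theorem \ref{main}. The remaining work rests on two observations.

The first is that a bit can be stored as the slope of a line in $\F_2^2$. A shear exchanges the slopes $0$ and $1$, so the cycle test can forbid an arbitrary pattern of bits, and it does so with a tile that is a subspace (Section \ref{sec:express}). The identity $\binom{x+y}2=\binom x2+\binom y2+xy$ then supplies two bits that record the position modulo $2$ (Section \ref{sec:sudoku}).

The second is that the parity of the $2$-adic valuation obeys a simple puzzle whose periodic solutions can be excluded directly, with no structure theorem (Sections \ref{sec:sudoku} and \ref{sec:aperiodic}).

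\subsection{Notation}

We write $\F_2=\Z/2\Z$, and we reduce integers modulo $2$ without comment when they occur in an equation over $\F_2$. Standard basis vectors are denoted by $e_i$, disjoint unions by $\uplus$, and the dilate $\{Na:a\in A\}$ by $NA$.

\section{From an aperiodic system to tiles in $\Z^d$ and $\R^d$}\label{sec:euclid}

\begin{theorem}[Passing to Euclidean space]\label{euclid}
If some quotient $G$ of $\Z^d$ carries an aperiodic system \eqref{system}, then there is a finite $F\subset\Z^d$ that tiles $\Z^d$, such that $\Sigma=F+[0,1]^d$ has no periodic tiling of $\R^d$.
\end{theorem}

Every tiling of $\Z^d$ by $F$ is also a tiling of $\R^d$ by $\Sigma$. Hence Theorems \ref{main-system} and \ref{euclid} imply Corollary \ref{cor}. The proof uses the following lemma.

\begin{lemma}[A rigid set of residues]\label{residues}
Given $d,M\geq1$, there are $N\geq2$ and a complete set of residues $E_1\uplus\dots\uplus E_M$ for $\Z^d$ modulo $N$, such that each $E_m-E_m$ contains every $\delta\in\Z^d\setminus N\Z^d$ with $\|\delta\|_\infty\leq N$.
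\end{lemma}

\begin{proof}
For each residue class, independently and uniformly at random, pick one of its $3^d$ representatives in $[-N,2N)^d$ and put it in one of the $M$ sets. Fix $m$ and $\delta$. For an integer point $x\in[0,N)^d$, both $x$ and $x+\delta$ lie in $E_m$ with probability $\rho=(3^dM)^{-2}$. Each pair $\{x,x+\delta\}$ shares a residue class with at most two other such pairs, so at least $N^d/3$ of these events are independent. The total probability of failure is thus at most $M(2N+1)^d(1-\rho)^{N^d/3}$, which is less than $1$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euclid}]
Lift each $F_m$ bijectively to $\Z^d$. For each $\lambda$ in a finite generating set of the kernel of $\Z^d\to G$, add one more tile, obtained from the lift of $F_1$ by moving one point $f$ to $f+\lambda$. A common solution $A$ satisfies $A+f=A+f+\lambda$. So the solutions of the new system are exactly the preimages of the old solutions, and we may assume that $G=\Z^d$. Counting the points of a solution in large boxes shows that all the $F_m$ have the same size.

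With $N$ and $E_m$ as in Lemma \ref{residues}, put $F=\biguplus_m(NF_m+E_m)$. Looking at one residue class at a time, we see that $NA\oplus F=\Z^d$ if and only if $A\subset\Z^d$ solves \eqref{system}. In particular $F$ tiles $\Z^d$.

Suppose that $\Sigma$ tiles $\R^d$ along a periodic set $\Lambda$. The translates of $E_1+[0,1]^d$ by the sums $\lambda+Nf$, with $\lambda\in\Lambda$ and $f\in F_1$, are disjoint up to null sets. These sums are therefore distinct, and they form a periodic set $S$ of density $|F_1|/|F|=N^{-d}$.

If $s,s'\in S$ and $\|s-s'\|_\infty\leq N$, then $s-s'\in N\Z^d$. Otherwise we could round each coordinate of $s-s'$ up or down to get some $\delta\notin N\Z^d$. Then $\delta\in E_1-E_1$, so the translates of $E_1+[0,1]^d$ by $s$ and $s'$ would overlap in positive measure.

It follows that the closed cubes $s+[0,N]^d$, $s\in S$, have disjoint interiors. By density and periodicity they cover $\R^d$. As $\R^d$ is connected, any two of them are linked by a chain of touching cubes. So $S$, and hence $\Lambda$, lies in one coset of $N\Z^d$. After a translation, $\Lambda=NA$ for a periodic solution $A$ of \eqref{system}, which is a contradiction.
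\end{proof}

\section{From an aperiodic system to a single equation}\label{sec:stack}

\begin{theorem}[Merging a system]\label{stack}
If $G$ carries an aperiodic system \eqref{system} with $M\leq2^s$, then $G\times\F_2^{4s}$ carries an aperiodic tiling equation.
\end{theorem}

\begin{proof}
By repeating equations we may assume that $M=2^s$. Let $E\subset\F_2^4$ consist of $0,e_1,e_2,e_3,e_4$ and $e_1+e_2+e_3+e_4$ (a classical difference set). Then $E-E=\F_2^4$ by inspection. The complement of $E$ has the same property, since it contains more than half of the group. Taking $s$-fold products of these two sets, we partition $W=\F_2^{4s}$ into sets $E_1,\dots,E_M$ with $E_m-E_m=W$. Put
\[
F=\biguplus_{m=1}^M F_m\times E_m.
\]
If $A$ solves \eqref{system}, then $(A\times\{0\})\oplus F=G\times W$.

Conversely, let $B\oplus F=G\times W$ and fix $g\in G$. Let $n_m$ be the number of pairs $((a,w),f)\in B\times F_m$ with $a+f=g$. Each such pair covers a translate of $E_m$ in the fiber $\{g\}\times W$. Any two translates of $E_m$ meet, so $n_m\leq1$. But $\sum_m n_m|E_m|=|W|=\sum_m|E_m|$, so every $n_m$ equals $1$. Thus the projection of $B$ to $G$ solves \eqref{system}. This projection is not periodic, and hence neither is $B$.
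\end{proof}

Since $34+4\cdot18=106$, Theorem \ref{main} follows from Theorems \ref{main-system} and \ref{stack}. The rest of the paper proves Theorem \ref{main-system}.

\section{Expressing linear and boolean constraints}\label{sec:express}

Let $I$ be a finite non-empty index set, and put
\[
K=H=\F_2^I,\qquad \Gamma=\Z^2\times K,\qquad G=\Gamma\times H.
\]
The solutions of $A\oplus(\{0\}\times H)=G$ are the graphs of the functions $\alpha=(\alpha_i)_{i\in I}\colon\Gamma\to H$. We always include this equation in our system. A further set of tiles \emph{expresses} a property of $\alpha$ if the graph of $\alpha$ solves all their tiling equations exactly when $\alpha$ has that property.

\begin{lemma}[Expressing a linear equation]\label{linear}
Let $\gamma\in\Gamma\setminus\{0\}$ and $\epsilon\in\F_2$, and let $\phi\colon H\to\F_2$ be linear and non-zero. One tile expresses the property
\[
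\phi(\alpha(g+\gamma))=\phi(\alpha(g))+\epsilon\qquad\text{for all }g\in\Gamma.
\]
\end{lemma}

\begin{proof}
Use the tile $(\{0\}\times\phi^{-1}(0))\uplus(\{\gamma\}\times\phi^{-1}(1+\epsilon))$. In the fiber above $g+\gamma$, its translates along the graph cover the two level sets of $\phi$ with values $\phi(\alpha(g+\gamma))$ and $\phi(\alpha(g))+1+\epsilon$. These partition $H$ if and only if the two values differ.
\end{proof}

\begin{proposition}[Expressing a boolean constraint]\label{boolean}
Let $L_i\colon\Z^2\to\Z$, $i\in I$, be surjective homomorphisms, and let $\Omega\subset\F_2^I$. At most $|I|^2+2^{|I|}$ tiles express the following property: there are functions $a_i,b_i\colon\Z\to\F_2$ such that, for all $z\in\Z^2$ and $k\in K$,
\begin{gather}
\alpha_i(z,k)=a_i(L_i(z))+b_i(L_i(z))\,k_i\qquad(i\in I),\label{shape}\\
\bigl(b_i(L_i(z))\bigr)_{i\in I}\in\Omega.\label{omega}
\end{gather}
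\end{proposition}

\begin{proof}
Let $v_i$ generate $\ker L_i$. By Lemma \ref{linear}, $|I|^2$ tiles express that each $\alpha_i$ is invariant under translation by $(v_i,0)$ and by $(0,e_j)$ for all $j\neq i$. This says that $\alpha_i$ depends only on $L_i(z)$ and $k_i$. Every function $\F_2\to\F_2$ is affine, so this is the same as \eqref{shape}.

Assume \eqref{shape}, fix $z$, and write $\beta_i=b_i(L_i(z))$. The part of the graph above $z$ is a coset of the subspace
\[
D_\beta=\{(k,\eta)\in K\times H:\ \eta_i=\beta_ik_i\text{ for all }i\}.
\]
Identify $I$ with $\Z/|I|\Z$ in any way, and for $\omega\in\F_2^I$ define the subspace
\[
T_\omega=\{(k,\eta)\in K\times H:\ \eta_i=(1+\omega_i)k_i+k_{i+1}\text{ for all }i\}.
\]
Both subspaces have half the dimension of $K\times H$. So the translates of $\{0\}\times T_\omega$ along the graph tile $\{z\}\times K\times H$ if and only if $D_\beta\cap T_\omega=\{0\}$. The intersection corresponds to the solutions $k$ of
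\[
k_{i+1}=(1+\omega_i+\beta_i)k_i\qquad(i\in I).
\]
If $\beta=\omega$, then $k=(1,\dots,1)$ is a solution. If $\beta_i\neq\omega_i$ for some $i$, then $k_{i+1}=0$, and going round the cycle gives $k=0$. Hence the tile $\{0\}\times T_\omega$ forbids exactly the pattern $\beta=\omega$. We use one such tile for each $\omega\notin\Omega$.
\end{proof}

\section{Encoding a binary Sudoku puzzle}\label{sec:sudoku}

\subsection{The puzzle}

For $z=(x,y)\in\Z^2$ put
\[
\ell_0(z)=x,\qquad\ell_1(z)=y,\qquad\ell_2(z)=-x-y,
\]
with indices taken modulo $3$. Any two of these forms are a system of coordinates on $\Z^2$. If $z\notin2\Z^2$, exactly one of the three numbers $\ell_r(z)$ is even. Define three \emph{blocks}, each of four surjective linear forms, by
\[
\cL_r=\{\ell_r+2j\ell_{r+1}:\ j=0,1,2,3\},\qquad \cL=\cL_0\uplus\cL_1\uplus\cL_2.
\]
The unknowns of the puzzle are twelve functions $c_L\colon\Z\to\F_2$, $L\in\cL$. At a point $z$, block $r$ displays the four \emph{digits} $c_L(L(z))$, $L\in\cL_r$. If they are all equal, the block is \emph{plain} at $z$ and their common value is its \emph{color}. Otherwise it is \emph{mixed} at $z$.

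\begin{definition}[Sudoku solution]
The family $(c_L)_{L\in\cL}$ is a \emph{Sudoku solution} if the following two rules hold at every $z\in\Z^2$.
\begin{itemize}
\item[(S1)] At most one block is mixed, and all plain blocks have the same color.
\item[(S2)] If $z\notin2\Z^2$, the block $r$ for which $\ell_r(z)$ is even is mixed.
\end{itemize}
\end{definition}

\begin{example}[The period-doubling solution]\label{standard}
Let $c(t)$ be the parity of the $2$-adic valuation of $t$, with $c(0)=0$, and take $c_L=c$ for every $L$. At $z=0$ all digits vanish. Otherwise write $z=2^nz'$ with $z'\notin2\Z^2$, and let $\ell_r(z')$ be even. The forms outside block $r$ are odd at $z'$, so the other two blocks are plain at $z$, with color $n\bmod2$. The forms in block $r$ take all four even values modulo $8$ at $z'$, including $2$ and $4$. So block $r$ displays both $n+1$ and $n+2$ modulo $2$ at $z$, and is mixed. Thus (S1) and (S2) hold.
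\end{example}

In the next section we prove the following.

\begin{theorem}[Sudoku solutions are not periodic]\label{sudoku}
The twelve functions in a Sudoku solution have no common positive period.
\end{theorem}

\subsection{The encoding}

Rule (S2) refers to $z$ modulo $2$, so we need two further bits that record this residue. Three auxiliary functions will force them to do so.

\begin{proof}[Proof of Theorem \ref{main-system} assuming Theorem \ref{sudoku}]
Let $I=\cL\uplus\{p_1,p_2,q_1,q_2,q_3\}$. Then $|I|=17$ and $G=\Z^2\times\F_2^{34}$. To each $L\in\cL$ attach the form $L$ itself. To $p_1,p_2$ attach the forms $x,y$, and to $q_1,q_2,q_3$ the forms $x,y,x+y$. Let $\Omega$ be the set of $\beta\in\F_2^I$ whose twelve digits $(\beta_L)_{L\in\cL}$ obey (S1) and (S2) when $(\beta_{p_1},\beta_{p_2})$ is used in place of $z\bmod2$.

Write $Q=\alpha_{q_1}+\alpha_{q_2}+\alpha_{q_3}$. We impose \eqref{shape}, \eqref{omega} and, for all $x,y,k$,
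\begin{align}
\alpha_{q_3}(x+2,y,k)&=\alpha_{q_3}(x,y,k)+1,\label{eq0}\\
(\alpha_{p_1}+Q)(x,y+1,k+e_{p_1})&=(\alpha_{p_1}+Q)(x,y,k),\label{eq1}\\
(\alpha_{p_2}+Q)(x+1,y,k+e_{p_2})&=(\alpha_{p_2}+Q)(x,y,k).\label{eq2}
\end{align}
By Lemma \ref{linear} and Proposition \ref{boolean}, the graphs of such $\alpha$ are the solutions of a system of at most $1+17^2+2^{17}+3<2^{18}$ tiling equations in $G$.

\emph{The system has a solution.} With $c$ as in Example \ref{standard}, define $\alpha$ by \eqref{shape} and
\[
(a_i(t),b_i(t))=
\begin{cases}
(0,\ c(t)) & i\in\cL,\\
(0,\ t) & i=p_1,p_2,\\
(t(t-1)/2,\ 0) & i=q_1,q_2,q_3.
\end{cases}
\]
Then \eqref{omega} holds by that example, and \eqref{eq0} holds because $t(t-1)/2$ grows by $2t+1$ when $t$ grows by $2$. Also $Q=xy$. Hence $\alpha_{p_1}+Q=x(y+k_{p_1})$ and $\alpha_{p_2}+Q=y(x+k_{p_2})$, which gives \eqref{eq1} and \eqref{eq2}.

\emph{No solution is periodic.} Let $\alpha$ be any solution, and write $\Delta a(t)=a(t+1)-a(t)$. Setting $k=0$ in \eqref{eq0}--\eqref{eq2} gives
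\begin{align*}
\Delta a_{q_3}(t+1)&=\Delta a_{q_3}(t)+1,\\
b_{p_1}(x)&=\Delta a_{q_2}(y)+\Delta a_{q_3}(x+y),\\
b_{p_2}(y)&=\Delta a_{q_1}(x)+\Delta a_{q_3}(x+y).
\end{align*}
So $b_{p_1}$ and $b_{p_2}$ both alternate. That is, $(b_{p_1}(x),b_{p_2}(y))=z+z_0\bmod2$ for some fixed $z_0\in\Z^2$. By \eqref{omega} at the points $z-z_0$, the functions $c_L(t)=b_L(t-L(z_0))$ form a Sudoku solution.

If the graph of $\alpha$ were periodic, it would be invariant under $P\Z^2\times\{0\}$ for some $P\geq1$. Since $b_L(L(z))=\alpha_L(z,e_L)-\alpha_L(z,0)$ and $L$ is surjective, every $c_L$ would have period $P$. This contradicts Theorem \ref{sudoku}.
\end{proof}

\section{Non-periodicity of Sudoku solutions}\label{sec:aperiodic}

It remains to prove Theorem \ref{sudoku}. We say that a block has period $P$ if its four functions do. If $u\in h\Z^2$ and $L\in\cL_r$, then
\begin{equation}\label{congruence}
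L(u)\equiv\ell_r(u)\pmod{2h}.
\end{equation}
So if block $r$ has period $2h$, its digits are unchanged when $z$ is shifted by any $u\in h\Z^2$ with $\ell_r(u)=0$. This lets us apply (S1) to two blocks read at different points.

\begin{lemma}[Comparing colors]\label{compare}
In a Sudoku solution, let two distinct blocks $r,s$ have period $2h$, and let $z'-z\in h\Z^2$. If block $r$ is plain at $z$ and block $s$ is plain at $z'$, then these two colors are equal.
\end{lemma}

\begin{proof}
Using $\ell_r,\ell_s$ as coordinates, write $z'-z=u+u'$ with $u,u'\in h\Z^2$ and $\ell_r(u)=\ell_s(u')=0$. At the point $z+u=z'-u'$, block $r$ displays the same digits as at $z$, and block $s$ the same digits as at $z'$. Apply (S1) there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sudoku}]
Suppose that a Sudoku solution has period $2^nm$ with $m$ odd. Since $mz\equiv z\pmod2$, the functions $t\mapsto c_L(mt)$ also form a solution, so we may assume that $m=1$.

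By (S2), each block is mixed somewhere. A block of period $1$ is therefore mixed everywhere, and by (S1) there is at most one such block. So the least common period of any two or three blocks is a power of two greater than $1$.

\emph{Step 1: two blocks are plain along a whole line.} Let $2h$ be the least common period of all three blocks. Choose a block $r$, a form $L\in\cL_r$ and an integer $t$ with
\begin{equation}\label{jump}
c_L(t+h)\neq c_L(t).
\end{equation}
Let $s,s'$ be the other two blocks. We claim that both are plain at every point of the line $X=\{z\in\Z^2:L(z)=t\}$.

Suppose instead that block $s$, say, is mixed at some $z\in X$. Take $u\in h\Z^2$ with $\ell_s(u)=0$ and $\ell_r(u)=h$. Then block $s$ is mixed at $z+u$ as well, so blocks $r$ and $s'$ are plain at both $z$ and $z+u$. By Lemma \ref{compare}, the colors of block $r$ at $z$ and at $z+u$ both equal the color of block $s'$ at $z$. But $L(z)=t$, and $L(z+u)\equiv t+h\pmod{2h}$ by \eqref{congruence}. This contradicts \eqref{jump} and proves the claim.

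\emph{Step 2: the period of these two blocks can be halved.} Let $2h'$ be the least common period of blocks $s$ and $s'$, and let $v$ generate $\ker L$. For $z\in X$, the point $z+h'v$ also lies in $X$. By Lemma \ref{compare}, the colors of block $s$ at $z$ and at $z+h'v$ both equal the color of block $s'$ at $z$. The same holds with $s$ and $s'$ exchanged. Thus, for every $L'\in\cL_s\cup\cL_{s'}$,
\[
c_{L'}\bigl(L'(z)+h'L'(v)\bigr)=c_{L'}\bigl(L'(z)\bigr)\qquad\text{for all }z\in X.
\]
Now $v\notin2\Z^2$ and $\ell_r(v)\equiv L(v)=0\pmod2$, so $L'(v)$ is odd. Hence $h'L'(v)\equiv h'\pmod{2h'}$. Moreover, as $z$ runs over $X$, the value $L'(z)$ runs over all residues modulo the power of two $2h'$. So every such $c_{L'}$ has period $h'$, contrary to the minimality of $2h'$.
\end{proof}

This completes the proof of Theorem \ref{main-system}, and with it the proofs of Theorem \ref{main} and Corollary \ref{cor}.

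\section{Open problems}

\subsection{The size of the group}

The conjecture holds in $\Z^2$ and fails in $\Z^2\times\F_2^{106}$. Most of the exponent is spent in Section \ref{sec:stack}, because we use a separate tile for each forbidden pattern.

\begin{question}
What is the least $n$ for which $\Z^2\times\F_2^n$ has an aperiodic tile?
\end{question}

\subsection{Cyclic groups}

Proposition \ref{boolean} uses linear maps between the factors of $K\times H$. There are no non-zero maps of this kind between groups of coprime orders, so the proof does not carry over to the cyclic setting of \cite{openai}.

\begin{question}
Is there an equally short encoding of the puzzle of Section \ref{sec:sudoku} by a system of tiling equations in $\Z^2\times\Z/N\Z$, for some $N$?
\end{question}

By Theorem \ref{euclid}, this would give a short proof of the three-dimensional counterexample.

\end{document}
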